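\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The exact threshold for chaos of the ring string in the $AdS_5$ Gauss-Bonnet black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of a ring string outside the spherical AdS-Gauss-Bonnet black hole is studied analytically. We prove that it is chaotic at all large energies $E$, for every Gauss-Bonnet coupling $\lambda<1/8$ and every horizon radius, winding number and angular momentum. At the endpoint $\lambda=1/8$ there is no bounded motion at any energy. The chaotic strings follow prescribed sequences of light rays joining points of the AdS boundary. Their topological entropy exceeds $(\pi L)^{-1}\ln\frac{1+\sqrt5}{2}$, where $L$ is the effective AdS radius, and their Lyapunov exponents grow like $\ln E$. The AdS-Schwarzschild black hole is included as the case $\lambda=0$.
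\end{abstract}
\maketitle

\section{Introduction}

Geodesic motion around the standard black holes is integrable \cite{Carter}. A ring string is one of the simplest probes for which this fails. Frolov and Larsen found numerically that it scatters chaotically off a Schwarzschild black hole \cite{FL}. Pando Zayas and Terrero-Escalante found numerical evidence of weak chaos in the AdS-Schwarzschild black hole \cite{PZ}, and charged black holes were treated in \cite{BCS}. From near-horizon estimates and numerical integration, \v{C}ubrovi\'c proposed that the Lyapunov exponent is limited by the surface gravity times the winding number \cite{Cub}.

Higher curvature terms were included by Ma, Wu and Zhang \cite{MWZ}, who studied the AdS-Gauss-Bonnet (AdS-GB) black hole. They followed one initial condition as the GB coupling $\lambda$ varied. They reported a threshold $\lambda\simeq-0.05$, with regular motion below it and increasingly strong chaos above it.

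On the analytic side, differential Galois theory rules out meromorphic first integrals in many string backgrounds \cite{BPZ,ST}, but it does not produce real chaotic orbits. Melnikov's method does produce them, and has been applied to a brane-wave deformation of $AdS_5\times S^5$ \cite{AKY}. We know of no earlier proof that the ring string has chaotic orbits in an AdS black hole, even at $\lambda=0$.

In this paper we determine exactly for which $\lambda$ the ring string is chaotic. By chaos we mean the existence of a \emph{horseshoe}: a compact hyperbolic invariant set outside the horizon, on which the flow is a suspension of a mixing subshift of finite type with at least two symbols. The AdS vacuum exists for $\lambda\le1/8$, and in this range we prove the following.
\begin{itemize}
\item For every $\lambda<1/8$ there is a horseshoe at all large energies. Its entropy has an explicit lower bound, and its Lyapunov exponents diverge like $\ln E$ (Theorem \ref{ThmMain}).
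\item As $E\to\infty$, horseshoes become dense in the whole family of light rays that bounce off the boundary without being captured (Theorem \ref{ThmDense}).
\item For $\lambda=1/8$ there is no bounded motion. For $\lambda<1/8$ and zero angular momentum there is none below an explicit energy, which diverges as $\lambda\to1/8$ (Theorem \ref{ThmNo}).
\end{itemize}

At high energy the string moves like a light ray, and its tension acts as a steep wall near the AdS boundary. The wall has a narrow gap on the axis of the ring, where the angular momentum can change by a finite fraction. We combine two known ideas to exploit this. The first is the approximation of steep potentials by billiards \cite{RRT}, with a local scattering problem at singular points of the wall, as in the work of Turaev and Rom-Kedar on corners \cite{TRK}. The second is the shadowing of collision chains, due to Bolotin and MacKay \cite{BM,Bol}, which is a form of the anti-integrable limit \cite{AA}. Logarithmically large exponents are a known feature of such shadowing. What is new here is the identification of the gap as a scatterer, the proof that it connects the required rays nondegenerately, and the consequences for the string.

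Section \ref{SecGB} collects the properties of the black hole. Section \ref{SecRing} gives the equations of the string and their high energy limit. Section \ref{SecMethod} analyzes the motion near the boundary. The theorems are proved in section \ref{SecChaos} and discussed in section \ref{SecConc}.

\section{The AdS Gauss-Bonnet black hole}\label{SecGB}

In the conventions of \cite{MWZ}, the spherical solution \cite{BD,Cai} is
\begin{gather}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\left(d\theta^2+\sin^2\theta\,d\psi^2+\cos^2\theta\,d\phi^2\right),\\
f=1+r^2g,\qquad g=\frac{1-\Delta}{4\lambda},\qquad \Delta=\sqrt{1-8\lambda+\frac{8\lambda M}{r^4}},
\end{gather}
with $\lambda\le1/8$, and $g=1-M/r^4$ at $\lambda=0$. A regular horizon at $r_H$ requires
\begin{equation}\label{adm}
r_H^2>\max(0,-4\lambda),\qquad M=r_H^4+r_H^2+2\lambda .
\end{equation}
We assume (\ref{adm}) throughout. It gives $M>0$ and $M>2\lambda$.

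Since $g'=4M/(r^5\Delta)$, the function $g$ increases to $1/L^2$ at infinity, where
\begin{equation}
L^2=\tfrac12\left(1+\sqrt{1-8\lambda}\right)\ge\tfrac12 .
\end{equation}
Thus $g<2$, and differentiation gives
\begin{equation}\label{fprime}
f'=\frac{2r(2-g)}{\Delta}>0,\qquad
\left(\frac f{r^2}\right)'=-\frac{2(1-y)}{r^3},\qquad
y:=\frac{2M}{\sqrt{(1-8\lambda)r^4+8\lambda M}} .
\end{equation}
At the horizon $y=2M/(r_H^2+4\lambda)>1$. For $\lambda<1/8$, $y$ decreases strictly to zero as $r$ grows. It equals $1$ at the photon sphere,
\begin{equation}\label{rph}
r_{ph}^4=\frac{4M(M-2\lambda)}{1-8\lambda}.
\end{equation}
For $\lambda=1/8$, $y$ is a constant greater than $1$, and there is no photon sphere.

\section{Ring string in the black hole background}\label{SecRing}

\subsection{Equations of motion}

The ring string of \cite{PZ,MWZ} has $\psi=\alpha\sigma$, with winding number $\alpha>0$, while $t,r,\theta,\phi$ depend only on the worldsheet time $\tau$. We set $\alpha'=1/\pi$. Other values amount to replacing $\alpha$ by $\alpha/\pi\alpha'$ and rescaling $\tau$. The energy $E=f\dot t>0$ and the angular momentum $l=p_\phi$ are conserved. In conformal gauge the Hamiltonian and the constraint are
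\begin{equation}\label{H}
H=\frac12\left[fp_r^2+\frac{J^2}{r^2}-\frac{E^2}{f}+\alpha^2r^2\sin^2\theta\right]=0,\qquad
J^2=p_\theta^2+\frac{l^2}{\cos^2\theta}.
\end{equation}

We regard $(\theta,\phi)$ as latitude and longitude on a two-sphere. Then $J^2$ is the squared momentum on that sphere, and the system is smooth also at $\cos\theta=0$. At $\theta=0$ the ring shrinks to a point and expands again, as usual in this model. We identify states related by a rotation of $\phi$. We also identify $(\theta,p_\theta)$ with $(-\theta,-p_\theta)$, since these describe the same ring. A state with $p_\theta\cos\theta\neq0$ is then represented with $p_\theta>0$ and $\theta$ defined modulo $\pi$.

Let $\lambda<1/8$ from here until section \ref{SecNo}. We introduce
\begin{equation}
u=\frac Lr,\quad V=\frac{L^2f}{r^2},\quad x=\int_0^u\frac{du}{V},\quad
p=-\frac{fp_r}{E},\quad b=\frac{p_\theta}{EL},\quad \eps=\frac{\alpha L}{E},\quad \nu=\frac{l}{\alpha L^2}.
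\end{equation}
The AdS boundary is $x=0$. Multiplying (\ref{H}) by $f/E^2$ shows that the motion in the time $t/L$ is generated by
\begin{equation}\label{K}
K=\frac12\left(p^2+Vb^2+Q\right)=\frac12,\qquad
Q=\eps^2\left(\frac{W\sin^2\theta}{x^4}+\frac{\nu^2V}{\cos^2\theta}\right),
\end{equation}
with canonical pairs $(x,p)$ and $(\theta,b)$, and $W=Vx^4/u^4$. Both $V$ and $W$ are smooth in $x$ up to $x=0$, where they equal $1$. We keep $\lambda,r_H,\alpha,l$ fixed, so large $E$ means small $\eps$. Constants $c,C>0$ never depend on $\eps$.

\subsection{Light rays}

At $\eps=0$, Eq.~(\ref{K}) describes light rays with conserved impact parameter $b$. Rays bouncing off the AdS boundary also govern the singularities of thermal correlators \cite{DO}. By (\ref{fprime}),
\begin{equation}\label{dV}
\frac{dV}{d(u^2)}=1-y ,
\end{equation}
where $y$ rises from $0$ to $1$ on $0\le u\le u_{ph}=L/r_{ph}$, and $dy/du>0$ for $u>0$.

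Put $b_c=V(u_{ph})^{-1/2}<1$. A ray leaving the boundary with $b_c<b<1$ turns at the point $u_0<u_{ph}$ where $V(u_0)=b^{-2}$. It returns to the boundary after an angle and a time (in units of $L$)
\begin{equation}
\Theta(b)=2\int_0^{u_0}\frac{du}{\sqrt{b^{-2}-V}},\qquad
T(b)=2\int_0^{u_0}\frac{du}{bV\sqrt{b^{-2}-V}} .
\end{equation}
We call two values $b,b'\in(b_c,1)$ \emph{compatible} if
\begin{equation}\label{compat}
\frac12\le\frac{b^{-2}-1}{b'^{-2}-1}\le2 .
\end{equation}

\begin{lemma}\label{LemRay}
(a) $\Theta'(b)<0$, and $\Theta$ maps $(b_c,1)$ onto $(\pi,\infty)$. (b) $T(b)<\Theta(b)$. (c) Any two values of $b$ with $\Theta(b)\ge2\pi$ are compatible.
\end{lemma}

\begin{pf}
(a) Substituting $u=u_0s$ and using (\ref{dV}) gives
\begin{equation}\label{Theta}
\Theta=2\int_0^1\left[\int_s^12s'\bigl(1-y(u_0s')\bigr)\,ds'\right]^{-1/2}ds .
\end{equation}
The bracket is $1-s$ times a smooth positive function, so we may differentiate under the integral. This gives $d\Theta/du_0>0$, while $du_0/db<0$. As $u_0\to0$ the bracket tends to $1-s^2$, and $\Theta\to\pi$. At $u_0=u_{ph}$ it is $O((1-s)^2)$, so $\Theta\to\infty$ by monotone convergence.

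(b) We have $T-b\Theta=2\int\sqrt{1-b^2V}\,dx$, integrated up to the turning point. Its derivative in $b$ is $-\Theta$, so $dT=b\,d\Theta$. Both $T$ and $\Theta$ tend to $\pi$ as $b\to1$. Hence $T=\pi+\int_\pi^\Theta b\,d\Theta<\Theta$.

(c) By (\ref{Theta}), $\Theta\le\pi/\sqrt{1-y(u_0)}$. So $\Theta\ge2\pi$ implies $y(u_0)\ge3/4$. Put $\gamma=2\lambda/M<1$. By (\ref{fprime}), $u^2$ is proportional to $y/\sqrt{1-\gamma y^2}$. Therefore $dV$ is proportional to $w_\gamma\,dy$, where $w_\gamma=(1-y)(1-\gamma y^2)^{-3/2}$. The ratio $w_\gamma/w_1$ decreases on $(0,1)$, and $w_1$ has the primitive $-\sqrt{(1-y)/(1+y)}$. It follows that
\begin{equation}
1>\frac{b^{-2}-1}{b_c^{-2}-1}\ge\frac{\int_0^{3/4}w_\gamma\,dy}{\int_0^1w_\gamma\,dy}
\ge\frac{\int_0^{3/4}w_1\,dy}{\int_0^1w_1\,dy}=1-\frac1{\sqrt7}>\frac12 .
\end{equation}
This implies (\ref{compat}).
\end{pf}

\section{Analytical method}\label{SecMethod}

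The term $Q$ is a regular perturbation except near $x=0$. Fix a compact interval $I\subset(b_c,1)$ whose interior contains the impact parameters under consideration. Take $x_1>0$ so small that $P_0=\sqrt{1-Vb^2}\ge c$ on $[0,x_1]\times I$. In the layer $x\le x_1$ we replace $\theta$ by
\begin{equation}\label{label}
\vartheta=\theta\mp\Gamma(x,b),\qquad \Gamma(x,b)=\int_0^x\frac{Vb}{P_0}\,dx .
\end{equation}
Upper signs refer to \emph{departing} states, $p>0$, and lower signs to \emph{arriving} states, $p<0$. Thus $\vartheta$ is the angle at which the corresponding light ray meets the boundary. We shall only work near finitely many values of $\vartheta$, all with $\cos\vartheta\ne0$. We decrease $x_1$ so that $\cos\theta$ stays away from zero in the layer.

With $P=|p|=\sqrt{P_0^2-Q}$, Hamilton's equations become
\begin{equation}\label{slow}
\frac{db}{dx}=\mp\frac{\partial_\theta Q}{2P},\qquad
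\frac{d\vartheta}{dx}=\pm Vb\left(\frac1P-\frac1{P_0}\right)\mp\partial_b\Gamma\,\frac{db}{dx}.
\end{equation}
We use $x=x_1$ as a Poincar\'e section, with coordinates $(\vartheta,b)$. The section maps preserve $d\theta\wedge db=d\vartheta\wedge db$.

From a departure to the next arrival, the orbit stays in a compact region where the system on the two-sphere is smooth. Its equations and initial data there depend smoothly on $\eps$. So this part of the section map converges in $C^1$ to
\begin{equation}\label{bulk}
(\vartheta,b)\mapsto(\vartheta+\Theta(b),\,b).
\end{equation}
It remains to find the map from an arrival to the next departure.

\subsection{Reflection away from the axis}

The next lemma is an instance of the billiard limit of a steep potential \cite{RRT}. We include its short proof.

\begin{lemma}\label{LemRefl}
Near a point $(\vartheta_0,b_0)$ with $\sin\vartheta_0\cos\vartheta_0\ne0$, the map from arrival to departure is the identity up to $O(\sqrt\eps)$ in $C^1$. The time spent in the layer tends to that of the reflected light ray.
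\end{lemma}

\begin{pf}
Fix $A$ large. For $A\sqrt\eps\le x\le x_1$, the function $Q$ and its $\theta$-derivatives are $O(\eps^2/x^4)$, and $P\ge c$. The right sides of (\ref{slow}) and their derivatives in $(\vartheta,b)$ are then $O(\eps^2/x^4)$, with integral $O(\sqrt\eps)$. By Gronwall's inequality, each crossing of this interval is the identity up to $O(\sqrt\eps)$ in $C^1$.

For $x\le A\sqrt\eps$ put $x=\sqrt\eps X$, and rescale time by the same factor. The equations are then smooth in the parameter $\sqrt\eps$. When it vanishes, $\theta$ and $b$ are constant and $X$ moves in the potential $\sin^2\theta/2X^4$. So $X$ returns transversally to $A$ in finite time. This part is therefore also the identity up to $O(\sqrt\eps)$ in $C^1$, and it lasts a time $O(\sqrt\eps)$. The remaining time $\int dx/P$ converges by bounded convergence.
\end{pf}

\subsection{Scattering near the axis}

Near $\theta=0$ the wall disappears and a different scaling applies. Put $x=\eps X$, $\theta=\eps Y$, $\vartheta=\eps\eta$ and $t/L=\eps s$. On compact subsets of $X>0$, the Hamiltonian (\ref{K}) converges with all derivatives to
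\begin{equation}\label{K0}
K_0=\frac12\left(p^2+b^2+\frac{Y^2}{X^4}\right)=\frac12,
\end{equation}
and (\ref{label}) becomes $\eta=Y\mp Xb/\sqrt{1-b^2}$. Let
\[
\mathcal S:(\eta^-,b^-)\mapsto(\eta^+,b^+)
\]
send the limit of $(\eta,b)$ as $s\to-\infty$ along an orbit of (\ref{K0}) to its limit as $s\to+\infty$. Let $\mathcal S_\eps$ be the true map from arrival to departure, written in the coordinates $(\eta,b)$ on $x=x_1$.

\begin{lemma}\label{LemMatch}
Suppose that an orbit of (\ref{K0}) has finite limits $(\eta_0^\pm,b_0^\pm)$, with $b_0^\pm$ in the interior of $I$. Then on a neighborhood of $(\eta_0^-,b_0^-)$ the map $\mathcal S$ is $C^1$, the map $\mathcal S_\eps$ is defined for small $\eps$, and $\mathcal S_\eps\to\mathcal S$ in $C^1$. The time spent in the layer tends to the sum of the times of the arriving and departing light rays.
\end{lemma}

\begin{pf}
Let $\eta$ be bounded and $A\eps\le x\le x_1$, with $A\ge1$. Then $\theta=\eps\eta\pm\Gamma$ is $O(x)$. So are $\partial\theta/\partial\eta$, $\partial_b\Gamma$ and $\partial_b^2\Gamma$. From (\ref{K}),
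\[
\partial_\theta^jQ=O(\eps^2x^{-2-j}),\qquad j=0,1,2,
\]
with constants independent of $A$. In particular $Q=O(A^{-2})$, so $P\ge c$ for large $A$. Now (\ref{slow}) gives
\begin{equation}\label{tail}
\frac{d\eta}{dx}=O\!\left(\frac{\eps}{x^2}\right),\qquad
\frac{db}{dx}=O\!\left(\frac{\eps^2}{x^3}\right).
\end{equation}
The derivatives of the right sides in $(\eta,b)$ obey the same bounds, because each extra $\theta$-derivative of $Q$ comes with a factor $O(x)$. The integrals of these bounds are $O(1/A)$. By Gronwall's inequality, the transition between $x=x_1$ and $X=A$, in either direction, is the identity up to $O(1/A)$ in $C^1$, uniformly in $\eps$.

The same estimates hold for (\ref{K0}) on $A\le X<\infty$. They show that the limits of $(\eta,b)$ exist and determine the orbit. They also show that the transition between $X=\infty$ and $X=A$ is $C^1$, and equals the identity up to $O(1/A)$.

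Let $\mathcal C_{\eps,A}$ be the map from the inward crossing of $X=A$ to the outward one. In (\ref{K0}) we have $d^2X/ds^2=2Y^2/X^5\ge0$. So for large $A$ the given orbit crosses $X=A$ exactly twice, transversally, and lies in a compact part of $X>0$ in between. The same holds for nearby orbits. Hence $\mathcal C_{0,A}$ and $\mathcal S$ are $C^1$, and $\mathcal C_{\eps,A}\to\mathcal C_{0,A}$ in $C^1$ for each fixed $A$.

The previous paragraph gives $\mathcal C_{0,A}\to\mathcal S$ in $C^1$ as $A\to\infty$, on a fixed neighborhood. Finally, $\mathcal S_\eps$ is $\mathcal C_{\eps,A}$ composed on both sides with maps that are $O(1/A)$-close to the identity. Letting first $\eps\to0$ and then $A\to\infty$ proves the convergence.

For fixed $A$, the time spent in $X\le A$ is $O(\eps)$. By (\ref{tail}) and bounded convergence, the remaining time $\int dx/P$ tends to that of the two rays.
\end{pf}

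The system (\ref{K0}) is a circular string in pure AdS, which is known to be solvable by elliptic integrals \cite{VLS}. We need to know which pairs $b^\pm$ it connects, and that it connects them nondegenerately.

\begin{lemma}\label{LemScat}
For every compatible pair $b^-,b^+$ there are $\eta^\pm$ such that
\[
\mathcal S(\eta^-,b^-)=(\eta^+,b^+),\qquad \partial b^+/\partial\eta^-\ne0 .
\]
\end{lemma}

\begin{pf}
Write $b^\pm=\sin a^\pm$ with $0<a^\pm<\pi/2$. In polar coordinates $X=\rho\cos\chi$, $Y=\rho\sin\chi$,
\begin{equation}
2K_0=p_\rho^2+\frac{m^2}{\rho^2},\qquad m^2=p_\chi^2+U(\chi),\qquad U=\tan^2\chi\,(1+\tan^2\chi).
\end{equation}
So $m$ is conserved and $\rho^2=m^2+(s-s_0)^2$. The variable $v=\int m\,ds/\rho^2$ increases by exactly $\pi$ along the orbit, and $d\chi/dv=\pm\sqrt{1-U/m^2}$. The angle $\chi$ oscillates between $\pm\chi_m$, where $U(\chi_m)=m^2$. Define
\[
\Sigma(a,m)=\int_0^a\frac{d\chi}{\sqrt{1-U/m^2}},\qquad S(m)=2\Sigma(\chi_m,m).
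\]

An orbit connects $b^-$ to $b^+$ if $\chi$ starts at $-a^-$ and ends at $a^+$. We look for one that passes through $-a^-,\,-\chi_m,\,\chi_m,\,a^+$ in this order. It exists if
\begin{equation}\label{D}
D(m):=2S(m)-\Sigma(a^-,m)-\Sigma(a^+,m)=\pi .
\end{equation}
This equation is symmetric in $a^\pm$. In solving it we may therefore assume $a^-\le a^+$, so that $m\ge m_0:=\sqrt{U(a^+)}$.

Put $z=\tan^2\chi_m$, so that $m^2=z(1+z)$, and substitute $\tan\chi=\sqrt z\sin\xi$. Then $dv=F\,|d\xi|$, where
\[
F=\frac{\sqrt{z(1+z)}}{(1+z\sin^2\xi)\,B},\qquad B=\sqrt{1+z+z\sin^2\xi}.
\]
We have $\int_0^{\pi/2}\sqrt{1+z}\,(1+z\sin^2\xi)^{-1}d\xi=\pi/2$ and $B^2-z=1+z\sin^2\xi$. Hence
\begin{equation}\label{piS}
\pi-S=2\int_0^{\pi/2}\frac{\sqrt{1+z}}{B}\,\frac{d\xi}{B+\sqrt z}.
\end{equation}
The first factor in the integrand is nonincreasing in $z$. The second has negative $z$-derivative and tends to zero as $z\to\infty$. So $S'(m)>0$ and $S(\infty)=\pi$. Also $\partial_m\Sigma<0$ and $\Sigma(a,\infty)=a$. Therefore
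\[
D'(m)>0\quad\text{for }m>m_0,\qquad D(\infty)=2\pi-a^--a^+>\pi .
\]

At $m=m_0$ we have $z=\tan^2a^+$. Since $b^{-2}-1=\cot^2a$, compatibility gives $\tan^2a^-\ge z/2$. So $\chi=a^-$ corresponds to some $\xi\ge\pi/4$, and
\[
D(m_0)\le S+\int_{\pi/4}^{\pi/2}F\,d\xi .
\]
Put $Z=1+2z$. In (\ref{piS}) we use $B^2\le Z$ and $z<Z/2$. On $[\pi/4,\pi/2]$ we use $B^2>3z/2$ and $1+z\sin^2\xi\ge\frac12Z\sin^2\xi$. The results are
\[
\pi-S>\pi(2-\sqrt2)\,\frac{\sqrt{1+z}}{Z},\qquad
\int_{\pi/4}^{\pi/2}F\,d\xi<2\sqrt{\frac23}\;\frac{\sqrt{1+z}}{Z}.
\]
Since $2\sqrt{2/3}<1.7<\pi(2-\sqrt2)$, we get $D(m_0)<\pi$.

Thus (\ref{D}) has a unique root $m>m_0$, and this root is simple. It depends smoothly on $(b^-,b^+)$ near the given pair. On the two asymptotic branches $p_\chi=Xb-Yp=\mp\eta\sqrt{1-b^2}+O(1/X)$. Along our orbit $p_\chi<0$ at both ends, so
\[
\eta^\pm=\pm\frac{\sqrt{m^2-U(a^\pm)}}{\cos a^\pm}.
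\]
These are smooth functions of $(b^-,b^+)$, and $\mathcal S(\eta^-,b^-)=(\eta^+,b^+)$ holds identically. Differentiating the second component with respect to $b^+$ gives $(\partial b^+/\partial\eta^-)(\partial\eta^-/\partial b^+)=1$, which proves the nondegeneracy.
\end{pf}

\section{Chaos and its indicators}\label{SecChaos}

\subsection{Poincar\'e map and symbolic dynamics}

A \emph{symbol} is a fraction $\omega=n/k>1$ in lowest terms with $k$ odd. By Lemma \ref{LemRay} there is a unique $b_\omega$ with $\Theta(b_\omega)=\pi\omega$. The \emph{broken ray} of $\omega$ leaves the boundary at $\vartheta=0$ with $b=b_\omega$. It is reflected at $\vartheta=j\pi\omega$ for $j=1,\dots,k-1$, and ends at $\vartheta=n\pi\equiv0$. No reflection point is a multiple of $\pi/2$, because $k$ is odd and prime to $n$. The duration of the broken ray is $T_\omega=kT(b_\omega)$.

Let $\mathcal A$ be a finite set of symbols. A \emph{code} is a sequence $(\omega_j)_{j\in\mathbb Z}$ in $\mathcal A$ such that $b_{\omega_j}$ and $b_{\omega_{j+1}}$ are compatible for all $j$. Every symbol may follow itself.

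\begin{theorem}\label{ThmCode}
Let $\lambda<1/8$ and fix $\mathcal A$. For all small $\eps$, the ring string has a compact hyperbolic invariant set $\Lambda_\eps$ on which the flow is a suspension of the shift on the codes. The orbit with code $(\omega_j)$ follows the broken rays of the $\omega_j$ in order, and converges to them as $\eps\to0$. Uniformly in the code, its $j$th step takes a time $L(T_{\omega_j}+o(1))$ and expands the unstable direction by a factor between $c/\eps$ and $C/\eps$.
\end{theorem}

\begin{pf}
\emph{Flights.} Consider the map that follows the broken ray of $\omega$ from its first departure to its last arrival. By (\ref{bulk}) and Lemma \ref{LemRefl}, near $(0,b_\omega)$ it converges in $C^1$ to
\begin{equation}\label{flight}
(\vartheta,b)\mapsto(\vartheta',b')=(\vartheta+k\Theta(b)-n\pi,\ b).
\end{equation}
Since $\Theta'(b_\omega)\ne0$, the implicit function theorem lets us write the true map as $(b,b')=\mathcal B_\eps^\omega(\vartheta,\vartheta')$ on a fixed neighborhood of $(0,0)$. The derivatives of $\mathcal B_\eps^\omega$ are bounded uniformly in $\eps$, and $\mathcal B_\eps^\omega(0,0)\to(b_\omega,b_\omega)$.

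\emph{Scatterings.} For each compatible pair $\omega,\omega'$, take the orbit given by Lemma \ref{LemScat}. By Lemma \ref{LemMatch} and the implicit function theorem, we can write $\mathcal S_\eps$ near it as $(\eta^-,\eta^+)=\mathcal N_\eps^{\omega\omega'}(b^-,b^+)$ on a fixed neighborhood of $(b_\omega,b_{\omega'})$. There are finitely many pairs, so one constant $C_0$ bounds all these maps in $C^1$.

\emph{Gluing.} An orbit with the given code is obtained by solving
\begin{equation}\label{glue}
(b_j^+,b_{j+1}^-)=\mathcal B_\eps^{\omega_j}(\eps\eta_j^+,\eps\eta_{j+1}^-),\qquad
(\eta_j^-,\eta_j^+)=\mathcal N_\eps^{\omega_{j-1}\omega_j}(b_j^-,b_j^+),\qquad j\in\mathbb Z .
\end{equation}
Inserting the first equation into the second gives a fixed point problem for the sequence $(\eta_j^\pm)$. For small $\eps$, the resulting map sends the ball $\sup_j|\eta_j^\pm|\le C_0$ into itself, with Lipschitz constant at most $C\eps<1$. So it has a unique fixed point.

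The equation with index $j$ involves only the indices $j$ and $j\pm1$. If two codes agree for $|j|\le j_0$, their solutions at $j=0$ therefore differ by $O((C\eps)^{j_0-1})$. So the point $(\eta_0^-,b_0^-)$ depends continuously on the code. It also determines the code. Indeed, the successive arrivals of its orbit near $\vartheta=0$ have $b^-_{j+1}$ close to $b_{\omega_j}$, and the $b_\omega$ are distinct.

These points thus form a compact set homeomorphic to the set of codes, and the return map acts on it as the shift. Let $\Lambda_\eps$ be the union of their orbits. Convergence to the broken rays and the statement about the time follow from (\ref{glue}) and Lemmas \ref{LemRefl} and \ref{LemMatch}.

\emph{Hyperbolicity.} By (\ref{flight}), the derivative of the return map in the coordinates $(\eta,b)$ is
\begin{equation}
\begin{pmatrix}O(1)&\bigl(k\Theta'(b_\omega)+o(1)\bigr)/\eps\\ O(\eps)&O(1)\end{pmatrix}D\mathcal S_\eps .
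\end{equation}
Here $D\mathcal S_\eps$ is bounded and $|\partial b^+/\partial\eta^-|\ge c$. Fix a small $\kappa>0$. For $|\mu|\le\kappa$, the matrix $D\mathcal S_\eps$ sends $(1,\mu)$ to a bounded vector whose second component is at least $c/2$ in modulus. The final image has first component of exact order $1/\eps$ and second component $O(1)$.

So the cone $|\delta b|\le\kappa|\delta\eta|$ is mapped strictly into itself, and is expanded by a factor between $c/\eps$ and $C/\eps$. Such a cone field gives a continuous invariant splitting with one direction inside the cone \cite{KH}. The return map preserves $d\eta\wedge db$, so the other direction is uniformly contracted.
\end{pf}

\subsection{Entropy and Lyapunov exponents}

Entropies and exponents are measured per unit of the static time $t$.

\begin{theorem}\label{ThmMain}
Fix $\lambda<1/8$, a horizon radius satisfying (\ref{adm}), $\alpha>0$ and $l\in\mathbb R$. There are $E_0$ and an integer $N$ such that, for every $E>E_0$, the ring string has a horseshoe with topological entropy
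\begin{equation}\label{entropy}
h_{top}>\frac1{\pi L}\ln\frac{1+\sqrt5}{2}.
\end{equation}
Every orbit in it has largest Lyapunov exponent greater than $(N\pi L)^{-1}\ln(E/\alpha L)$. One of its periodic orbits has exponent greater than
\begin{equation}\label{lyap}
\frac1{2\pi L}\ln\frac{E}{\alpha L}.
\end{equation}
\end{theorem}

\begin{pf}
We use the integer symbols $n\ge2$. By Lemma \ref{LemRay} they are all compatible with each other, and $T_n<n\pi$. The number $h_0=\pi^{-1}\ln\frac{1+\sqrt5}2$ satisfies $\sum_{n\ge2}e^{-h_0n\pi}=1$. So there is an $N\ge3$ with $\sum_{n=2}^Ne^{-h_0T_n}>1$. Define $h>h_0$ by $\sum_{n=2}^Ne^{-hT_n}=1$.

Apply Theorem \ref{ThmCode} with $\mathcal A=\{2,\dots,N\}$. Every sequence is then a code. The Bernoulli measure with weights $e^{-hT_n}$ has entropy $h\bar T$ per step, where $\bar T=\sum T_ne^{-hT_n}$. Its mean return time is $L(\bar T+o(1))$. By Abramov's formula \cite{Abr}, the entropy of the suspended measure is the ratio of these two numbers. Hence $h_{top}\ge h/L+o(1)$, which exceeds $h_0/L$ for small $\eps$.

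Each step expands by at least $c/\eps$ and lasts at most $L(T_N+o(1))$, where $T_N<N\pi$. Since $1/\eps=E/\alpha L$, this gives the bound for all orbits. The constant code $\omega_j=2$ gives (\ref{lyap}), because $T_2<2\pi$.
\end{pf}

Fractional symbols show how far the chaos spreads. Let $\mathcal R$ be the set of all states $(x,\theta,p,b)$ with $x>0$ on light rays that leave the boundary with $b_c<b<1$.

\begin{theorem}\label{ThmDense}
Fix the parameters as in Theorem \ref{ThmMain}. Let $\mathcal K\subset\mathcal R$ be compact and let $\delta>0$. For all large $E$ there is a horseshoe containing a single orbit that passes within $\delta$ of every point of $\mathcal K$.
\end{theorem}

\begin{pf}
Choose $I$ so that its interior contains all values of $b$ on $\mathcal K$. For an odd prime $k$, let $\mathcal A$ consist of the fractions $n/k$ with $k\nmid n$ and $b_{n/k}\in I$. Neighboring symbols differ by at most $2/k$, so they are compatible when $k$ is large. Each symbol may also follow itself. The shift on the codes is therefore mixing, and $\Lambda_\eps$ has a dense orbit.

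The segments of the broken ray of $n/k$ start at all multiples of $\pi/k$ modulo $\pi$. For large $k$, the broken rays thus pass within $\delta/2$ of every point of $\mathcal K$. Fix such a $k$. By compactness, finitely many points on these rays, all with $x>0$ and $\cos\theta\neq0$, already have this property. By Theorem \ref{ThmCode}, each of them is within $\delta/2$ of $\Lambda_\eps$ for small $\eps$.
\end{pf}

The quantity $b=p_\theta/EL$ is conserved for light rays. Along one string orbit it can nevertheless range over almost the whole interval $(b_c,1)$, however small the tension is compared with the energy.

\subsection{The threshold}\label{SecNo}

An orbit that stays forever in a shell $r_H<r_1\le r\le r_2$ has a nonempty compact invariant limit set. The next theorem therefore excludes all bounded motion, and in particular horseshoes.

\begin{theorem}\label{ThmNo}
The ring string has no nonempty compact invariant set outside the horizon in either of the following cases:

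(a) $\lambda=1/8$, with any $E>0$ and any $l$;

(b) $\lambda<1/8$, $l=0$, and
\begin{equation}\label{Estar}
0<E\le\frac{\alpha r_{ph}^2}{L}=\frac{2\alpha}{L}\sqrt{\frac{M(M-2\lambda)}{1-8\lambda}} .
\end{equation}
\end{theorem}

\begin{pf}
Dots denote $\tau$-derivatives. The constraint (\ref{H}) and Hamilton's equations, with (\ref{fprime}), give
\begin{equation}\label{rdd}
E^2=\dot r^2+\frac{fJ^2}{r^2}+\alpha^2r^2f\sin^2\theta,\qquad
\ddot r=\frac{(1-y)J^2}{r^3}-\frac{\alpha^2}{2}(r^2f)'\sin^2\theta .
\end{equation}
Suppose that $\Lambda$ is a nonempty compact invariant set. At a point of $\Lambda$ where $r$ is smallest, $\dot r=0$ and $\ddot r\ge0$. We have $(r^2f)'>0$. If $y>1$ at this point, then (\ref{rdd}) forces $J=\sin\theta=0$, and hence $E=0$. So $y\le1$ there. This proves (a), since $y>1$ everywhere when $\lambda=1/8$.

In case (b) it shows that $r\ge r_{ph}$ on $\Lambda$. In this region $f>r^2/L^2$, so (\ref{Estar}) and (\ref{rdd}) give $\sin^2\theta<1$ on $\Lambda$. Let $c_1>0$ be smaller than the minimum of $f'$ on $\Lambda$, and put
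\[
q=r(1-y)+c_1r^2>0,\qquad \zeta=\int_{r_{ph}}^r\frac{dr}{q}+\ln|\cos\theta| .
\]
At a point of $\Lambda$ where $\zeta$ is smallest, $\dot\theta\tan\theta=\dot r/q$ and $\ddot\zeta\ge0$. For $l=0$ we have $J^2=r^4\dot\theta^2$ and $\ddot\theta=-2\dot r\dot\theta/r-\alpha^2\sin\theta\cos\theta$. Substitution gives, at that point,
\[
\ddot\zeta=-\left(1-\frac{r(1-y)}{q}\right)\dot\theta^2
-\left(q'+1-\frac{2q}{r}\right)\frac{\dot r^2}{q^2}
-\left(\frac{(r^2f)'}{2q}-1\right)\alpha^2\sin^2\theta .
\]
By (\ref{fprime}), $\frac12(r^2f)'=r(1-y)+r^2f'$. So the three brackets equal
\[
\frac{c_1r^2}{q},\qquad y-ry',\qquad \frac{r^2(f'-c_1)}{q},
\]
and all are positive. Hence $\dot\theta=\dot r=\sin\theta=0$. This again gives $E=0$, a contradiction.
\end{pf}

\section{Conclusions and discussion}\label{SecConc}

By Theorems \ref{ThmMain} and \ref{ThmNo}, the ring string in the AdS-GB black hole has a horseshoe at some energy if and only if $\lambda<1/8$. It then has one at every large energy. The value $\lambda\simeq-0.05$ of \cite{MWZ} may mark a change for the particular orbit followed there, but the system has chaotic orbits on both sides of it. Nor does chaos keep strengthening as $\lambda$ grows. At fixed $E$, $r_H$ and $\alpha$, with $l=0$, Eq.~(\ref{Estar}) shows that all bounded motion disappears before $\lambda$ reaches $1/8$.

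By (\ref{lyap}), the Lyapunov exponents in static time are unbounded at fixed temperature and winding number. So a bound of the type proposed in \cite{Cub} cannot hold in this time for all ring string orbits. Our orbits stay outside the photon sphere, and they do not test the near-horizon estimate made there. They also do not conflict with the quantum bound of \cite{MSS}, which concerns thermal correlators.

Theorems \ref{ThmCode} and \ref{ThmDense} and the bound (\ref{lyap}) use only the smoothness of $V$ at the boundary and the properties of $y$ listed after (\ref{dV}). They therefore hold also for the AdS-Schwarzschild black hole in any dimension $d+1\ge4$, where $y$ is a positive multiple of $u^{d-2}$, with $l=0$ when $d=3$. The explicit GB metric enters the existence proof only through Lemma \ref{LemRay}(c), which gives the constant in (\ref{entropy}).

Two questions remain open. We have not computed $E_0$, so the exact energy at which chaos first appears is unknown. Also, the horseshoes have zero phase space volume and can coexist with regular islands like those seen in \cite{MWZ}. It would be interesting to know whether the chaotic strings fill a positive volume.

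\end{document}
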